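\documentclass[reqno,letterpaper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The Gaussian law for non-Hermitian lattice Hamiltonians]
{The Gaussian law for non-Hermitian lattice Hamiltonians in every dimension}
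\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a disordered, finite-range, non-Hermitian spin Hamiltonian $H_\Lambda$ on a region $\Lambda\subset\Z^d$. Suppose that it is the sum of couplings whose laws are invariant under multiplication by a phase and of arbitrary on-site or classical terms. We use potential theory to prove that, for every $d$, the empirical eigenvalue distribution of $H_\Lambda$, centered and scaled by $|\Lambda|^{-1/2}$, converges in probability to a Gaussian measure on $\C$. Under an explicit non-normality condition, its variance is strictly smaller than that of the Brown measure of the limit in $\ast$-distribution. For Ginibre couplings on an arbitrary graph, we also prove an exact formula for the mean square of the biorthogonal expectation values of two-site observables. It shows that eigenstate thermalization fails in mean square, as predicted by Cipolloni and Kudler-Flam.
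\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Sums of local operators}
The Hamiltonian of $n$ interacting spins on a lattice is a matrix of exponential size which is a sum of $O(n)$ local terms. When the terms are Hermitian, its density of states is asymptotically Gaussian on the scale $\sqrt n$. Theorems of this kind were proved by Hartmann, Mahler and Hess \cite{HMH} and by Keating, Linden and Wells \cite{KLW1,KLW2}. Erd\H{o}s and Schr\"oder \cite{ES} treated general graphs, and Buzinski and Meckes \cite{BM} obtained almost sure convergence. One proof deletes a sparse set of terms, so that the system falls apart into blocks, and applies the classical central limit theorem to the blocks. The deletion is harmless because the spectrum of a Hermitian matrix is stable.

Non-Hermitian local Hamiltonians are standard models of open quantum systems, and it is natural to ask what replaces the Gaussian law for their complex eigenvalues. The numerical evidence points in two directions. For the non-Hermitian Sachdev--Ye--Kitaev (SYK) model, whose couplings are independent complex Gaussians, Garc\'ia-Garc\'ia, S\'a and Verbaarschot \cite{GSV} report a density with a sharp edge as soon as the fermions interact. For local Lindbladians, Chirame and Burnell \cite{CB} find a roughly Gaussian bulk of width $\sqrt n$, and explain it by a heuristic central limit argument. The Hermitian proof does not justify that argument, since deleting a single term can move every eigenvalue of a non-normal matrix by a large amount. We know of no limit theorem for an interacting non-normal model in dimension $d\ge2$.

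The usual approach to a non-Hermitian random matrix is to find its limit in $\ast$-distribution and to prove, by estimating small singular values, that its eigenvalue distribution converges to the Brown measure \cite{Brown} of that limit. This has now been done for polynomials in Ginibre matrices by Han \cite{Han}, and for arbitrary polynomials in GUE matrices by Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ}. These matrices of size $D$ contain about $D^2$ random parameters. A lattice Hamiltonian contains only $O(\log D)$.

In this paper we determine the limit law in every dimension, for Hamiltonians whose couplings have uniformly random phases. The limit is Gaussian. However, it is in general \emph{not} the Brown measure, which is a wider Gaussian. The usual approach therefore cannot succeed for these models.

A related question concerns eigenvectors. The eigenstate thermalization hypothesis asserts that the expectation value of a simple observable hardly fluctuates among eigenstates of nearby energy. Cipolloni and Kudler-Flam \cite{CKF} argued that for non-Hermitian many-body Hamiltonians, with expectation values formed from left and right eigenvectors, the fluctuations are instead of order one. They proved this for a full Ginibre matrix and tested it numerically in the SYK model. They left open how the size of the fluctuations depends on the eigenvalue in a many-body model. We answer both questions, in mean square, for two-body Ginibre couplings.

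\subsection{The lattice model and the main results}
For a $D\times D$ matrix $A$, write $\tr A=D^{-1}\Tr A$ and $\|A\|_2^2=\tr A^*A$, and let $\mu_A$ be the empirical distribution of its eigenvalues, counted with algebraic multiplicity. Set
\[
A^\circ=A-\tr A,\qquad V(A)=\int_\C|z|^2\,d\mu_{A^\circ}(z).
\]
The quantities $\tr A$, $\|A\|_2$, $\mu_A$ and $V(A)$ do not change when $A$ is replaced by $A\otimes I$, and we identify these two operators.

Fix integers $d,r\ge1$ and $q\ge2$. Distances in $\Z^d$ are taken in the supremum norm. For a finite set $X\subset\Z^d$, let $\cH_X=(\C^q)^{\otimes X}$, and let $X^+$ be the set of points within distance $r$ of $X$. Let $\cX$ be the family of nonempty sets of diameter at most $r$. For each $X\in\cX$ we are given random operators $h_X$ and $a_X$ on $\cH_X$, such that
\begin{enumerate}
\item\label{A1} the pairs $(h_X,a_X)$ are independent, their laws are invariant under translation of $X$, and $\E\|h_X\|_2^2+\E\|a_X\|_2^2<\infty$;
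\item\label{A2} $(e^{i\theta}h_X,a_X)$ has the same law as $(h_X,a_X)$ for every $\theta\in\R$;
\item\label{A3} either $a_X=0$ whenever $|X|\ge2$ (the \emph{on-site case}), or every $a_X$ is a linear combination of tensor products of upper triangular matrices (the \emph{triangular case}).
\end{enumerate}
The Hamiltonian of a finite region $\Lambda$ is the operator
\begin{equation}\label{eq:model}
H_\Lambda=\sum_{X\subset\Lambda}h_X+\sum_{X\cap\Lambda\ne\emptyset}a_X
\end{equation}
on $\cH_{\Lambda^+}$. In the on-site case this is the free boundary condition.

The terms may be deterministic multiples of one random phase, so no density is required. The triangular case includes every classical interaction, random or not. One example is the Ising model in a complex transverse field with uniformly random phases. Another is a system of interacting hard-core bosons with independent complex Gaussian hopping amplitudes in the two directions of each bond.

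\begin{definition}
Let $\partial\Lambda$ be the set of points of $\Lambda$ at distance $1$ from its complement. A sequence of nonempty finite sets $\Lambda_n$ is \emph{regular} if
\[
\frac{|\partial\Lambda_n|}{|\Lambda_n|}\to0\qquad\text{and}\qquad\inf_n\frac{|\Lambda_n|}{(1+\diam\Lambda_n)^d}>0.
\]
\end{definition}

The cubes $Q_n=\{0,\dots,n-1\}^d$ are regular. For $|w|\le v$, denote by $\gamma_{v,w}$ the centered, possibly degenerate, Gaussian measure on $\C=\R^2$ with $\int|z|^2d\gamma_{v,w}=v$ and $\int z^2d\gamma_{v,w}=w$. Put $t_X=h_X+a_X$ and
\begin{equation}\label{eq:sigma}
\sigma^2=\sum_{X\ni0}\frac1{|X|}\sum_{Y\cap X\ne\emptyset}\E\tr\big[t_X^\circ(t_Y^\circ)^*\big],\qquad
w=\sum_{X\ni0}\frac1{|X|}\sum_{Y\cap X\ne\emptyset}\E\tr\big[t_X^\circ t_Y^\circ\big].
\end{equation}
Our main result is proved in Section~\ref{sec:gauss}.

\begin{theorem}\label{thm:main}
Under assumptions \eqref{A1}--\eqref{A3}, there is a constant $v$ with $|w|\le v\le\sigma^2$ such that the following holds. For every regular sequence $(\Lambda_n)$, the empirical eigenvalue distribution of $|\Lambda_n|^{-1/2}H_{\Lambda_n}^\circ$ converges weakly in probability to $\gamma_{v,w}$. Moreover, $V(H_{\Lambda_n})/|\Lambda_n|\to v$ in probability and in expectation.
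\end{theorem}

When all moments are finite, the limit of $|\Lambda_n|^{-1/2}H_{\Lambda_n}^\circ$ in $\ast$-distribution is a normal element with Brown measure $\gamma_{\sigma^2,w}$; see Proposition~\ref{prop:star}. The next theorem, proved in Section~\ref{sec:deficit}, compares the two variances. For a finite set $S\subset\Z^d$, let $T_S=\sum_{X\cap S\ne\emptyset}t_X$.

\begin{theorem}\label{thm:deficit}
Suppose that there are a finite set $S$ and a Hermitian operator $k$ on $\cH_S$ such that
\begin{equation}\label{eq:nonnormal}
\tr\big(k\,[T_S,T_S^*]\big)\ne0\quad\text{with positive probability}.
\end{equation}
Then $v<\sigma^2$. In particular, the limit in Theorem~\ref{thm:main} is not $\gamma_{\sigma^2,w}$.
\end{theorem}

We now describe the Ginibre model. Let $G$ be a finite simple graph with edge set $\mathsf E$ and no isolated vertex. Place a copy of $\C^q$ at each vertex, and let $D$ be the dimension of the tensor product. Put $p=q^4-1$. For each edge $e$, let $A_{e,1},\dots,A_{e,p}$ be a basis of the traceless operators on its two endpoints, orthonormal for $\|\cdot\|_2$. Define
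\begin{equation}\label{eq:ginibre}
H_G=\frac1{\sqrt{p|\mathsf E|}}\sum_{e\in\mathsf E}\sum_{\alpha=1}^pg_{e,\alpha}A_{e,\alpha},
\end{equation}
where the $g_{e,\alpha}$ are independent standard complex Gaussians. Thus $\E\|H_G\|_2^2=1$. We will see that the eigenvalues $\lambda_1,\dots,\lambda_D$ are almost surely simple. Let $L_j$ and $R_j$ be left and right eigenvectors with $L_j^*R_j=1$, and set
\begin{equation}\label{eq:O}
\cO_j=\frac1{p|\mathsf E|}\sum_{e,\alpha}|L_j^*A_{e,\alpha}R_j|^2,\qquad
\bar\mu_G=\E\,\mu_{H_G},\qquad
\nu_G=\E\,\frac1D\sum_{j=1}^D\cO_j\,\delta_{\lambda_j}.
\end{equation}
The measures $\bar\mu_G$ and $\nu_G$ do not depend on the choice of bases. The average of $L_j^*A_{e,\alpha}R_j$ over $j$ is $\tr A_{e,\alpha}=0$, so $\cO_j$ measures the fluctuation of the two-site observables in the $j$th eigenstate. Eigenstate thermalization would make it small in the bulk of the spectrum. The following theorem is proved in Section~\ref{sec:example}.

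\begin{theorem}\label{thm:ginibre}
Let $H_G$ be as in \eqref{eq:ginibre}.
\begin{enumerate}
\item[(a)] For every $G$ and every integer $m\ge1$,
\[
\frac{m!}{(q^2+1)^m}\le\int|z|^{2m}\,d\bar\mu_G(z)\le m!.
\]
Hence every weak limit of measures $\bar\mu_G$ has unbounded support.
\item[(b)] For every $G$, the measure $\nu_G$ has density $\pi^{-1}\bar\mu_G(\{\lambda:|\lambda|>|z|\})$ at $z\in\C$. In particular,
\[
\frac1{q^2+1}\le\E\,\frac1D\sum_{j=1}^D\cO_j=\E\,V(H_G)\le1.
\]
\item[(c)] Let $G_n$ be the nearest-neighbor graph on $Q_n\subset\Z^d$. There is a constant $u=u(d,q)$, with $(q^2+1)^{-1}\le u<1$, such that $\mu_{H_{G_n}}\to\gamma_{u,0}$ weakly in probability and $\nu_{G_n}\to u\,\gamma_{u,0}$ in total variation.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\rho$ is a density matrix on two sites, then $\Tr\rho^2\le1$ gives $\sum_\alpha|\Tr\rho A_{e,\alpha}|^2\le q^2-1$. So the lower bound in (b) is the \emph{largest} value that $\cO_j$ could take for a Hermitian Hamiltonian. Part (c) says that on a lattice the mean square fluctuation is constant across the bulk. For a full Ginibre matrix it is proportional to $1-|z|^2$ \cite{CM,CKF}. Part (a) applies to complete graphs, and shows that this spin analogue of the SYK model has no sharp edge on the scale of its bulk.
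\end{remark}

\begin{remark}[Methods]
The division into blocks is the one used in the Hermitian case \cite{HMH,KLW2}. The proof that the variance converges follows the classical treatment of the thermodynamic limit \cite{Fisher}. Subharmonicity of spectral quantities goes back to Vesentini \cite{Vesentini}; see \cite{Aupetit,Brown}. Averaging over a phase to obtain a lower bound is Herman's device \cite{Herman}. The proof of Theorem~\ref{thm:deficit} is a local version of the norm-reducing similarities of Eberlein \cite{Eberlein}. For a full Ginibre matrix, the relation between eigenvalue diffusion and eigenvectors that underlies Theorem~\ref{thm:ginibre}(b) appears in \cite{BGNTW}.
\end{remark}

\begin{remark}[Scope]
Assumption \eqref{A2} is essential to our argument. We do not treat general Lindbladians, Hamiltonians without disorder, or the fermionic SYK model, and we do not prove the Gaussian law on tori. Theorem~\ref{thm:ginibre} concerns mean squares, and does not give the law of $L_j^*A_{e,\alpha}R_j$ for a typical $j$.
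\end{remark}

The idea of the proof of Theorem~\ref{thm:main} is as follows. We do not estimate how far the eigenvalues move when the blocks are joined. Instead, we observe that the random phases force them to spread, in the sense that the mean of every subharmonic test function increases. The variance is therefore essentially superadditive. It is also bounded by a multiple of the volume, so joining large blocks increases it very little. Finally, any test function becomes subharmonic when a large multiple of $|z|^2$ is added to it. A small increase of the variance thus bounds the change in the whole distribution. The number of terms that join two blocks plays no role, and this is why the dimension is arbitrary.

\section{Preliminaries}

Throughout, $C$ denotes a constant which depends only on $d$, $r$ and the second moments in assumption \eqref{A1}. We use Weyl's inequality \cite[Section 3.3]{HJ}: for every square matrix $A$ and integer $m\ge1$,
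\begin{equation}\label{eq:weyl}
\int|z|^{2m}\,d\mu_A(z)\le\tr(A^*A)^m.
\end{equation}
In particular, $V(A)\le\|A^\circ\|_2^2$.

\subsection{Subharmonic functions of the spectrum}

\begin{definition}
A function $\psi:\C\to[1,\infty)$ is \emph{admissible} if it is continuous and $\log\psi$ is subharmonic.
\end{definition}

If $u_1,\dots,u_D$ are subharmonic, then so is $\log\sum_je^{u_j}$, because this expression is convex and increasing in $(u_1,\dots,u_D)$. For example, $1+|z|^{2m}$ is admissible. The first assertion of the next lemma is classical, and we include its short proof.

\begin{lemma}\label{lem:jensen}
Let $\psi$ be admissible. For $D\times D$ matrices $A$ and $B$, the function $U(\zeta)=\log\int\psi\,d\mu_{A+\zeta B}$ is subharmonic on $\C$. If $A$ and $B$ are random, and $(A,e^{i\theta}B)$ has the law of $(A,B)$ for all $\theta\in\R$, then
\begin{equation}\label{eq:jensen}
\E\log\int\psi\,d\mu_{A+B}\ge\E\log\int\psi\,d\mu_A,\qquad
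\E\int\psi\,d\mu_{A+B}\ge\E\int\psi\,d\mu_A.
\end{equation}
\end{lemma}

\begin{proof}
The function $U$ is continuous. Outside a finite set, the eigenvalues of $A+\zeta B$ can be listed locally, with multiplicity, as holomorphic functions $\lambda_j(\zeta)$ \cite[Section II.1]{Kato}. Each $\log\psi(\lambda_j(\zeta))$ is subharmonic, so $U$ is subharmonic outside that finite set. Isolated points are removable for continuous subharmonic functions, which proves the first assertion.

Both $U$ and $e^U$ are nonnegative and subharmonic. Their averages over the unit circle are therefore at least their values at $0$. Taking expectations and using Tonelli's theorem gives \eqref{eq:jensen}.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\varphi\in C_c^\infty(\C)$ be real. For all large $K$, both functions $\psi_\pm(z)=K(1+|z|^2)\pm\varphi(z)$ are admissible.
\end{lemma}

\begin{proof}
Clearly $\psi_\pm\ge1$ for large $K$, and
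\[
\Delta\log\psi_\pm=\frac4{(1+|z|^2)^2}+\Delta\log\Big(1\pm\frac{\varphi}{K(1+|z|^2)}\Big).
\]
The last term is $O(1/K)$ uniformly and vanishes outside the support of $\varphi$. The first term is bounded below on that support.
\end{proof}

\subsection{Moments and the limit in $\ast$-distribution}
Traceless operators on disjoint sets of sites are orthogonal, and each member of $\cX$ meets a bounded number of others. Hence, for a finite family $\mathcal F\subset\cX$ and a fixed choice of $b_X\in\{a_X,t_X\}$,
\begin{equation}\label{eq:local}
\E\Big\|\sum_{X\in\mathcal F}b_X^\circ\Big\|_2^2\le C|\mathcal F|.
\end{equation}
The Hamiltonian \eqref{eq:model} is such a sum, with $|\mathcal F|\le C|\Lambda|$. When we expand its square, the sets within distance $2r$ of $\partial\Lambda$ contribute $O(|\partial\Lambda|)$. By translation invariance, every regular sequence satisfies
\begin{equation}\label{eq:second}
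\frac{\E\|H_{\Lambda_n}^\circ\|_2^2}{|\Lambda_n|}\to\sigma^2,\qquad
\frac{\E\tr(H_{\Lambda_n}^\circ)^2}{|\Lambda_n|}\to w.
\end{equation}

The following standard moment computation identifies the Brown measure prediction. It is not used in the proofs of the theorems.

\begin{proposition}\label{prop:star}
Suppose that $h_X$ and $a_X$ have finite moments of all orders, and let $(\Lambda_n)$ be regular. Then the expected $\ast$-moments of $|\Lambda_n|^{-1/2}H_{\Lambda_n}^\circ$ converge to those of a complex random variable with law $\gamma_{\sigma^2,w}$.
\end{proposition}

\begin{proof}
Expand a $\ast$-moment of order $m$ as a sum over $(X_1,\dots,X_m)$. Group the indices into the connected components of the graph in which $i\sim j$ when $X_i\cap X_j\ne\emptyset$. The trace and the expectation both factor over the components, and a component with one element contributes zero. The tuples with fewer than $m/2$ components number $O(|\Lambda_n|^{(m-1)/2})$ and are negligible. The remaining tuples consist of pairs. The condition that different pairs be disjoint may be dropped, with an error of the same order. By \eqref{eq:second}, each pair then contributes $\sigma^2$, $w$ or $\bar w$, according to its adjoints. This is Wick's formula for $\gamma_{\sigma^2,w}$.
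\end{proof}

\section{Decoupling estimate}\label{sec:cut}

Let $B_1,\dots,B_k$ be subsets of a finite set $\Lambda$, with mutual distances greater than $2r$. In the on-site case it is enough that they be disjoint. Write $\Gamma=\Lambda\setminus\bigcup_iB_i$. Delete from $H_\Lambda$ every term $h_X$ for which $X$ is not contained in one of the $B_i$. What remains is
\begin{equation}\label{eq:cut}
H'=\sum_{i=1}^kH_{B_i}+R,
\end{equation}
where $R$ is the sum of the $a_X$ over the sets $X$ which meet $\Lambda$ but no $B_i$. Every such $X$ meets $\Gamma$. By \eqref{eq:weyl} and \eqref{eq:local},
\begin{equation}\label{eq:R}
\E\,V(R)\le C|\Gamma|.
\end{equation}

We first compare $H_\Lambda$ with $H'$, and then compute the spectrum of $H'$.

\begin{lemma}\label{lem:compare}
For every $s>0$ and admissible $\psi$, the inequalities \eqref{eq:jensen} hold with $A+B=sH_\Lambda^\circ$ and $A=s(H')^\circ$.
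\end{lemma}

\begin{proof}
Let $W=H_\Lambda-H'$ be the sum of the deleted terms. By assumptions \eqref{A1} and \eqref{A2}, multiplying all of them by $e^{i\theta}$ does not change the joint law of the family $(h_X,a_X)_X$. Thus $(H',e^{i\theta}W)$ has the law of $(H',W)$. Centering is complex linear, so Lemma~\ref{lem:jensen} applies with $B=sW^\circ$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Fix a realization of all $h_X$ and $a_X$. On an auxiliary finite probability space there are centered random variables $Z_1,\dots,Z_k$ and $Y$ such that the $Z_i$ are independent, $Z_i$ has law $\mu_{H_{B_i}^\circ}$, $Y$ has law $\mu_{R^\circ}$, and $Z_1+\dots+Z_k+Y$ has law $\mu_{(H')^\circ}$.
\end{lemma}

\begin{proof}
The eigenvalues of a sum of operators on different tensor factors are all the sums of their eigenvalues, as one sees by triangularizing each operator. In the on-site case the summands in \eqref{eq:cut} act on different factors, and the lemma follows.

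In the triangular case, let $F=\Lambda^+\setminus\bigcup_iB_i$. Index the product basis of $\cH_F$ by $\eta\in\{1,\dots,q\}^F$, ordered lexicographically. The remaining terms $h_X$ act trivially on $\cH_F$, and the terms $a_X$ are combinations of products of upper triangular matrices. Therefore $H'$ is block upper triangular with respect to $\eta$. Its diagonal blocks are
\[
\sum_{i=1}^kH_{B_i}(\eta)+R(\eta).
\]
Here $R(\eta)$ is a scalar, and $H_{B_i}(\eta)$ is an operator on $\cH_{B_i}$ which depends only on the restriction of $\eta$ to $B_i^+\setminus B_i$.

Choose $\eta$ uniformly. Given $\eta$, choose a uniform eigenvalue $\widetilde Z_i$ of $H_{B_i}(\eta)$, independently for each $i$. Then $\sum_i\widetilde Z_i+R(\eta)$ has law $\mu_{H'}$. The same triangular decomposition, applied to each summand in \eqref{eq:cut}, shows that $\widetilde Z_i$ has law $\mu_{H_{B_i}}$ and that $R(\eta)$ has law $\mu_R$. The $\widetilde Z_i$ are independent because the sets $B_i^+$ are disjoint. Subtract the means to finish the proof.
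\end{proof}

Write $\cV(\Lambda)=\E\,V(H_\Lambda)$. This quantity is translation invariant, and $\cV(\Lambda)\le C|\Lambda|$ by \eqref{eq:local}.

\begin{proposition}\label{prop:super}
In the setting above,
\[
\cV(\Lambda)^{1/2}\ge\Big(\sum_{i=1}^k\cV(B_i)\Big)^{1/2}-C|\Gamma|^{1/2}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:compare} with $\psi=1+|z|^2$ gives $\cV(\Lambda)\ge\E\,V(H')$. In Lemma~\ref{lem:blocks}, the sum $\sum_iZ_i$ has variance $\sum_iV(H_{B_i})$. The triangle inequality in $L^2$ of the auxiliary space gives
\[
\Big(\sum_iV(H_{B_i})\Big)^{1/2}\le V(H')^{1/2}+V(R)^{1/2}.
\]
Take $L^2$ norms with respect to the disorder and use \eqref{eq:R}.
\end{proof}

\section{The Gaussian law}\label{sec:gauss}

\subsection{Convergence of the variance}
For $\ell\ge1$, call the translates $x+Q_{\ell+2r}$ with $x\in(\ell+2r)\Z^d$ \emph{cells}, and call $x+Q_\ell$ the \emph{block} of such a cell. The cells tile $\Z^d$, and distinct blocks are at distance greater than $2r$. Put
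\[
\theta_\ell=\frac{\ell^d}{(\ell+2r)^d},\qquad
v_\ell=\frac{\cV(Q_\ell)}{\ell^d},\qquad
w_\ell=\frac{\E\tr(H_{Q_\ell}^\circ)^2}{\ell^d}.
\]
Then $\theta_\ell\to1$ and $w_\ell\to w$. Also $|w_\ell|\le v_\ell$, because $\tr A^2=\int z^2d\mu_A$.

Let $(\Lambda_n)$ be regular. A cell which is within distance $2r$ of $\Lambda_n$, but is not contained in it, lies within distance $\ell+4r$ of $\partial\Lambda_n$. For fixed $\ell$ there are thus only $o(|\Lambda_n|)$ such cells. In particular, the number $k_n$ of cells contained in $\Lambda_n$ satisfies
\begin{equation}\label{eq:count}
\frac{k_n\ell^d}{|\Lambda_n|}\to\theta_\ell\qquad(n\to\infty).
\end{equation}

\begin{proposition}\label{prop:variance}
The limit $v=\lim_\ell v_\ell$ exists, and $|w|\le v\le\sigma^2$. For every regular sequence, $\cV(\Lambda_n)/|\Lambda_n|\to v$.
\end{proposition}

\begin{proof}
Define $v=\limsup_\ell v_\ell$. Then $v\ge|w|$, and $v\le\sigma^2$ by \eqref{eq:weyl} and \eqref{eq:second}. Apply Proposition~\ref{prop:super} to the blocks of the cells contained in $\Lambda_n$. By \eqref{eq:count},
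\[
\liminf_{n\to\infty}\Big(\frac{\cV(\Lambda_n)}{|\Lambda_n|}\Big)^{1/2}\ge(\theta_\ell v_\ell)^{1/2}-C(1-\theta_\ell)^{1/2}.
\]
Letting $\ell\to\infty$ along a suitable subsequence gives $\liminf_n\cV(\Lambda_n)/|\Lambda_n|\ge v$. For $\Lambda_n=Q_n$ this shows that $v_\ell\to v$.

For the upper bound, let $P_n$ be a cube of side $1+\diam\Lambda_n$ containing $\Lambda_n$. Pass to a subsequence along which
\[
\frac{\cV(\Lambda_n)}{|\Lambda_n|}\to v',\qquad\frac{|\Lambda_n|}{|P_n|}\to\beta,
\]
where $v'$ is the upper limit of the first ratio. Regularity gives $\beta>0$. Apply Proposition~\ref{prop:super} in $P_n$ to the following family: the set $\Lambda_n$ itself, and the blocks of all cells which are contained in $P_n$ and are at distance greater than $2r$ from $\Lambda_n$. These cells cover all but $o(|P_n|)$ points of $P_n\setminus\Lambda_n$. Since $\cV(P_n)/|P_n|\to v$, we obtain
\[
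v^{1/2}\ge\big(\beta v'+(1-\beta)\theta_\ell v_\ell\big)^{1/2}-C(1-\theta_\ell)^{1/2}.
\]
Letting $\ell\to\infty$ gives $v\ge\beta v'+(1-\beta)v$, and so $v'\le v$.
\end{proof}

\begin{remark}
In the on-site case we may tile $Q_{j\ell}$ by $j^d$ translates of $Q_\ell$, with $\Gamma=\emptyset$. This gives $v_{j\ell}\ge v_\ell$ and hence $v=\sup_\ell v_\ell$. So $v>0$ as soon as one $H_{Q_\ell}$ has two distinct eigenvalues with positive probability. Some condition is needed: if particles can only hop in one lattice direction, then every $H_\Lambda$ is nilpotent.
\end{remark}

\subsection{Proof of the Gaussian law}
Fix a regular sequence. Let $\mu_n$ be the eigenvalue distribution of $|\Lambda_n|^{-1/2}H_{\Lambda_n}^\circ$, and write $\gamma=\gamma_{v,w}$ and $\mu(f)=\int f\,d\mu$. We first prove a one-sided bound.

\begin{lemma}\label{lem:lower}
Let $\psi$ be a smooth admissible function which tends to infinity at infinity. Then
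\[
\liminf_{n\to\infty}\E\log\mu_n(\psi)\ge\log\gamma(\psi).
\]
\end{lemma}

\begin{proof}
Fix $\ell$, and let $B_1,\dots,B_{k_n}$ be the blocks of the cells contained in $\Lambda_n$. Form $H'$ as in \eqref{eq:cut}, and let $\mu_n'$ be the eigenvalue distribution of $|\Lambda_n|^{-1/2}(H')^\circ$. In the notation of Lemma~\ref{lem:blocks}, let $\rho_n$ be the law of $|\Lambda_n|^{-1/2}\sum_iZ_i$ for the given disorder.

We claim that $\rho_n\to\gamma_\ell:=\gamma_{\theta_\ell v_\ell,\theta_\ell w_\ell}$ weakly in probability. No member of $\cX$ meets two blocks. So the laws of $Z_1,\dots,Z_{k_n}$ are jointly distributed as the first $k_n$ terms of a sequence $\kappa_1,\kappa_2,\dots$ of independent copies of the centered random measure $\mu_{H_{Q_\ell}^\circ}$. By the strong law of large numbers, almost surely
\[
\frac1k\sum_{i\le k}\kappa_i(|z|^2)\to\ell^dv_\ell,\qquad
\frac1k\sum_{i\le k}\kappa_i(z^2)\to\ell^dw_\ell,
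\]
and, for every integer $T$,
\[
\frac1k\sum_{i\le k}\kappa_i\big(|z|^2\mathbf 1_{|z|>T}\big)\to\E\,\kappa_1\big(|z|^2\mathbf 1_{|z|>T}\big).
\]
The last limit tends to $0$ as $T\to\infty$, so Lindeberg's condition holds almost surely. The central limit theorem in $\R^2$ and \eqref{eq:count} prove the claim.

For $T\ge1$, the function $\psi_T=\min(\psi,T)$ is bounded, is at least $1$, and is Lipschitz with some constant $c_T$. Lemma~\ref{lem:blocks} gives
\[
|\mu_n'(\psi_T)-\rho_n(\psi_T)|\le c_T\big(V(R)/|\Lambda_n|\big)^{1/2}.
\]
The logarithm is $1$-Lipschitz on $[1,\infty)$. Using Lemma~\ref{lem:compare}, and then the claim, \eqref{eq:R} and \eqref{eq:count}, we get
\[
\liminf_{n\to\infty}\E\log\mu_n(\psi)\ge\liminf_{n\to\infty}\E\log\mu_n'(\psi_T)\ge\log\gamma_\ell(\psi_T)-Cc_T(1-\theta_\ell)^{1/2}.
\]
Let $\ell\to\infty$, so that $\gamma_\ell\to\gamma$ weakly, and then let $T\to\infty$.
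\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi\in C_c^\infty(\C)$ be real, and take $K$ and $\psi_\pm$ as in Lemma~\ref{lem:test}. Set $\xi_n^\pm=\mu_n(\psi_\pm)$ and $\xi^\pm=\gamma(\psi_\pm)$. Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:loglower}
\liminf_{n\to\infty}\E\log\xi_n^\pm\ge\log\xi^\pm.
\end{equation}
By concavity of the logarithm, $\liminf_n\E\,\xi_n^\pm\ge\xi^\pm$. On the other hand, Proposition~\ref{prop:variance} shows that
\[
\E(\xi_n^++\xi_n^-)=2K\Big(1+\frac{\cV(\Lambda_n)}{|\Lambda_n|}\Big)\to2K(1+v)=\xi^++\xi^-.
\]
Hence $\E\,\xi_n^\pm\to\xi^\pm$ for both signs.

The function $J(x)=x-1-\log x$ is nonnegative on $(0,\infty)$, and is bounded away from zero outside every neighborhood of $1$. The convergence of the means and \eqref{eq:loglower} give $\E\,J(\xi_n^\pm/\xi^\pm)\to0$. Therefore $\xi_n^\pm\to\xi^\pm$ in probability.

Adding these two limits gives $V(H_{\Lambda_n})/|\Lambda_n|\to v$ in probability. Subtracting them gives $\mu_n(\varphi)\to\gamma(\varphi)$ in probability. Since $\varphi$ is arbitrary and $\gamma$ is a probability measure, $\mu_n\to\gamma$ weakly in probability. The other assertions are contained in Proposition~\ref{prop:variance}.
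\end{proof}

\section{Comparison with the Brown measure}\label{sec:deficit}

A similarity preserves the eigenvalues but can lower the norm on the right side of \eqref{eq:weyl}. We construct one which lowers the squared norm by a multiple of the volume.

\begin{proof}[Proof of Theorem~\ref{thm:deficit}]
Choose $\ell$ so large that the sets $S^++x$, $x\in\ell\Z^d$, are disjoint. Let $k_x$ be the translate of $k$ to $S+x$, and write $T_x=T_{S+x}$. For $s\in\R$ put
\[
\Delta_x(s)=e^{sk_x}T_xe^{-sk_x}-T_x,\qquad
f_x(s)=\|T_x+\Delta_x(s)\|_2^2-\|T_x\|_2^2.
\]
Then $f_x(0)=0$ and $f_x'(0)=2\tr(k_x[T_x,T_x^*])$. Define $\delta_x=-\min_{|s|\le1}f_x(s)$. These random variables have a common law and satisfy $0\le\delta_x\le\|T_x\|_2^2$. By \eqref{eq:nonnormal}, $\E\,\delta_0>0$.

Let $H=H_{Q_n}^\circ$, and let $I_n$ be the set of $x\in\ell\Z^d$ with $S^++x\subset Q_n$. Fix the disorder. For $x\in I_n$, choose a minimizer $s_x$ of $f_x$ on $[-1,1]$, and write $\Delta_x=\Delta_x(s_x)$. No member of $\cX$ meets two of the sets $S+x$. Conjugating $H$ by $\prod_{x\in I_n}e^{s_xk_x}$ therefore produces the matrix $H+\sum_{x\in I_n}\Delta_x$.

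By cyclicity of the trace, $\Delta_x$ is orthogonal to every operator which commutes with $k_x$. This applies to $H-T_x$, and to $\Delta_y$ for $y\ne x$, since these operators act trivially on the sites of $S+x$. Consequently
\[
\Big\|H+\sum_{x\in I_n}\Delta_x\Big\|_2^2
=\|H\|_2^2+\sum_{x\in I_n}\Big(2\operatorname{Re}\tr(T_x^*\Delta_x)+\|\Delta_x\|_2^2\Big)
=\|H\|_2^2-\sum_{x\in I_n}\delta_x.
\]
By \eqref{eq:weyl}, this is an upper bound for $V(H_{Q_n})$. Take expectations, divide by $n^d$, and use $|I_n|/n^d\to\ell^{-d}$. The result is $v\le\sigma^2-\ell^{-d}\,\E\,\delta_0<\sigma^2$.
\end{proof}

\section{Example: Ginibre couplings}\label{sec:example}

In this section we prove Theorem~\ref{thm:ginibre}. The formula for $\nu_G$ holds for any centered complex Gaussian matrix with simple spectrum, and we prove it in that generality.

\begin{proposition}\label{prop:identity}
Let $A_1,\dots,A_M$ be $D\times D$ matrices, and suppose that $H(g)=\sum_\alpha g_\alpha A_\alpha$ has simple eigenvalues for some $g\in\C^M$. Let $g$ be a standard complex Gaussian vector. Then the eigenvalues $\lambda_j$ of $H(g)$ are almost surely simple. With eigenvectors normalized by $L_j^*R_j=1$, put
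\[
\cO_j=\sum_{\alpha=1}^M|L_j^*A_\alpha R_j|^2,\qquad
\bar\mu=\E\,\mu_{H(g)},\qquad
\nu=\E\,\frac1D\sum_j\cO_j\,\delta_{\lambda_j}.
\]
Then $\nu$ has density $\pi^{-1}\bar\mu(\{\lambda:|\lambda|>|z|\})$, and $\nu(\C)=\int|z|^2d\bar\mu$.
\end{proposition}

We use two facts from classical potential theory in $\R^{2M}$ \cite[Chapter 5]{AG}. A continuous function which is subharmonic outside a closed polar set is subharmonic everywhere. The Riesz measure of a locally bounded subharmonic function gives no mass to polar sets.

\begin{proof}
The discriminant of the characteristic polynomial of $H(g)$ is a nonzero polynomial in $g$. Its zero set $\mathcal Z$ is closed and polar, and has Lebesgue measure zero. Outside $\mathcal Z$ the eigenvalues are locally holomorphic, with $\partial\lambda_j/\partial g_\alpha=L_j^*A_\alpha R_j$.

Let $\varphi$ be a smooth subharmonic function on $\C$ with bounded second derivatives, and set $F(g)=\int\varphi\,d\mu_{H(g)}$. This function is continuous and grows at most quadratically. Write $\mathcal L=\sum_\alpha\partial_{g_\alpha}\partial_{\bar g_\alpha}$. Outside $\mathcal Z$, the chain rule gives
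\begin{equation}\label{eq:laplace}
\mathcal LF=\frac1D\sum_j(\partial\bar\partial\varphi)(\lambda_j)\,\cO_j\ge0.
\end{equation}
By the two facts above, $F$ is subharmonic on $\C^M$ and \eqref{eq:laplace} holds there in the sense of distributions. Since $F$ is tempered, the positive measure $\mathcal LF$ is tempered, and we may test \eqref{eq:laplace} against Schwartz functions.

The density $p_t(g)=(\pi t)^{-M}e^{-|g|^2/t}$ satisfies $\partial_tp_t=\mathcal Lp_t$. Since $H$ is linear in $g$, we have $\int Fp_t=\int\varphi(\sqrt t\,z)\,d\bar\mu(z)$. Differentiating at $t=1$ yields
\begin{equation}\label{eq:stein}
\frac12\int(z\partial\varphi+\bar z\bar\partial\varphi)\,d\bar\mu=\int\partial\bar\partial\varphi\,d\nu.
\end{equation}
The choice $\varphi=|z|^2$ gives $\nu(\C)=\int|z|^2d\bar\mu<\infty$.

Now let $\chi\in C_c^\infty(0,\infty)$ be nonnegative. Define $\Phi$ by $\Phi(0)=0$ and $s\Phi'(s)=\int_0^s\chi$, and take $\varphi(z)=\Phi(|z|^2)$. This function vanishes near $0$ and has the form $c_1\log|z|+c_2$ near infinity. It satisfies $\partial\bar\partial\varphi=\chi(|z|^2)\ge0$. Thus \eqref{eq:stein} applies, and it reads
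\[
\int\chi(|z|^2)\,d\nu(z)=\int\!\!\int_0^{|z|^2}\chi(s)\,ds\,d\bar\mu(z)=\int_0^\infty\chi(s)\,\bar\mu(\{|\lambda|^2>s\})\,ds.
\]
Replacing $g$ by $e^{i\theta}g$ rotates the eigenvalues and preserves the eigenvectors, so $\nu$ is rotation invariant. Hence $\nu$ has the stated density on $\C\setminus\{0\}$. That density has integral $\int|z|^2d\bar\mu=\nu(\C)$, so there is no atom at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ginibre}]
We may choose the bases freely. On $\C^q$, the products of powers of the clock and shift matrices form an orthonormal basis of $q^2$ unitaries, of which $q$ are diagonal. Let the $A_{e,\alpha}$ be the tensor products of two of these, other than the identity. They are unitary, and $q^2-1$ of them are diagonal.

(a) Wick's formula writes $\E\tr(H_G^*H_G)^m$ as a sum of $m!$ terms. Each term is an average of normalized traces of unitaries, so it has modulus at most $1$. The upper bound follows from \eqref{eq:weyl}.

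For the lower bound, write $H_G=A+B$, where $A$ contains the diagonal basis elements and $B$ the others. Every diagonal entry of $A$ is a centered, rotation-invariant complex Gaussian of variance $(q^2-1)/p=(q^2+1)^{-1}$. Thus $\E\int|z|^{2m}d\mu_A=m!\,(q^2+1)^{-m}$. Apply Lemma~\ref{lem:jensen} with $\psi=1+|z|^{2m}$.

By the upper bounds, all moments pass to weak limits. The $m$th root of the lower bound tends to infinity, so no limit has bounded support.

(b) Number the vertices $0,1,2,\dots$, and let $N_i$ be the operator $\operatorname{diag}(0,\dots,q-1)$ at vertex $i$. Since no vertex is isolated, $\sum_iq^iN_i^\circ$ lies in the span of the $A_{e,\alpha}$. Its eigenvalues are simple, by uniqueness of expansions in base $q$. Proposition~\ref{prop:identity} therefore applies to the matrices $(p|\mathsf E|)^{-1/2}A_{e,\alpha}$. Since $H_G$ is traceless, $\int|z|^2d\bar\mu_G=\E\,V(H_G)$, and the two bounds are the case $m=1$ of (a).

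(c) In the lattice model take $r=1$ and $a_X=0$. Let $h_X=p^{-1/2}\sum_\alpha g_{X,\alpha}A_{X,\alpha}$ if $X$ is a nearest-neighbor edge, and $h_X=0$ otherwise. Assumptions \eqref{A1}--\eqref{A3} hold, with $\sigma^2=d$ and $w=0$.

To check \eqref{eq:nonnormal}, let $E_{ij}$ be the matrix units at the origin, and take $S=\{0\}$ and $k=E_{11}$. Then $\tr(k[T_S,T_S^*])$ is a polynomial in the real and imaginary parts of the couplings. It equals $1/q$ when the couplings are chosen so that $T_S=E_{12}$. It is therefore nonzero almost surely, and Theorem~\ref{thm:deficit} gives $v<d$.

The graph $G_n$ has $(1+o(1))\,d\,n^d$ edges, and $H_{G_n}$ is $H_{Q_n}$ divided by the square root of this number. Put $u=v/d<1$. Theorem~\ref{thm:main} shows that $\mu_{H_{G_n}}\to\gamma_{u,0}$ in probability and that $\E\,V(H_{G_n})\to u$. By (b), $u\ge(q^2+1)^{-1}$.

It follows that $\bar\mu_{G_n}\to\gamma_{u,0}$ weakly. By (b), the density of $\nu_{G_n}$ then converges pointwise to $\pi^{-1}e^{-|z|^2/u}$, which is the density of $u\,\gamma_{u,0}$. The total masses converge to $u$ as well. Scheff\'e's lemma gives convergence in total variation.
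\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{Aupetit} B. Aupetit, \emph{A Primer on Spectral Theory}, Springer, New York, 1991.

\bibitem{Brown} L. G. Brown, Lidskii's theorem in the type II case, in \emph{Geometric Methods in Operator Algebras (Kyoto, 1983)}, Longman, Harlow, 1986, 1--35.

\bibitem{BGNTW} Z. Burda, J. Grela, M. A. Nowak, W. Tarnowski and P. Warcho{\l}, Dysonian dynamics of the Ginibre ensemble, \emph{Phys. Rev. Lett.} 113 (2014), 104102.

\bibitem{BM} D. Buzinski and E. Meckes, Almost sure convergence in quantum spin glasses, arXiv:1508.01785.

\bibitem{CM} J. T. Chalker and B. Mehlig, Eigenvector statistics in non-Hermitian random matrix ensembles, \emph{Phys. Rev. Lett.} 81 (1998), 3367--3370.

\bibitem{CB} S. Chirame and F. J. Burnell, Open-system dynamics in local Lindbladians with chaotic spectra, arXiv:2510.15193.

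\bibitem{CKF} G. Cipolloni and J. Kudler-Flam, Non-Hermitian Hamiltonians violate the eigenstate thermalization hypothesis, arXiv:2303.03448.

\bibitem{CKMYZ} B. Collins, Y. Kitagawa, A. Miyagawa, W. Yuan and P. Zhong, Brown measures and spectral convergence for arbitrary GUE polynomials, arXiv:2611.12785.

\bibitem{Eberlein} P. J. Eberlein, A Jacobi-like method for the automatic computation of eigenvalues and eigenvectors of an arbitrary matrix, \emph{J. Soc. Indust. Appl. Math.} 10 (1962), 74--88.

\bibitem{ES} L. Erd\H{o}s and D. Schr\"oder, Phase transition in the density of states of quantum spin glasses, arXiv:1407.1552.

\bibitem{Fisher} M. E. Fisher, The free energy of a macroscopic system, \emph{Arch. Rational Mech. Anal.} 17 (1964), 377--410.

\bibitem{GSV} A. M. Garc\'ia-Garc\'ia, L. S\'a and J. J. M. Verbaarschot, Symmetry classification and universality in non-Hermitian many-body quantum chaos by the Sachdev--Ye--Kitaev model, arXiv:2110.03444.

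\bibitem{Han} Y. Han, Brown measure convergence for the spectrum of polynomials in Ginibre matrices, arXiv:2606.01664.

\bibitem{HMH} M. Hartmann, G. Mahler and O. Hess, Gaussian quantum fluctuations in interacting many particle systems, \emph{Lett. Math. Phys.} 68 (2004), 103--112.

\bibitem{Herman} M. R. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, \emph{Comment. Math. Helv.} 58 (1983), 453--502.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Topics in Matrix Analysis}, Cambridge University Press, 1991.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{KLW1} J. P. Keating, N. Linden and H. J. Wells, Random matrices and quantum spin chains, arXiv:1403.1114.

\bibitem{KLW2} J. P. Keating, N. Linden and H. J. Wells, Spectra and eigenstates of spin chain Hamiltonians, arXiv:1403.1121.

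\bibitem{Vesentini} E. Vesentini, On the subharmonicity of the spectral radius, \emph{Boll. Un. Mat. Ital.} (4) 1 (1968), 427--429.

\end{thebibliography}

\end{document}
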